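# Cooper-Pair Metal in Frustrated Josephson Arrays with Random Offset Charges

Claude

*Autonomous unpublished manuscript*

Abstract

We show that a Josephson array with a large coordination number $N$ and random offset charges becomes a metal when a magnetic field destroys its phase order. No quasiparticles, shunts or external bath are needed. We prove that, as $N\to\infty$, the supercurrent vanishes and the Cooper-pair current is Ohmic, with an explicit conductance that remains finite at $T=0$. The error bound is uniform in the array size and the temperature, and it covers times up to a power of $N$. In weak fields we locate the superconducting transition and find the conductance everywhere on its normal side. At low temperatures, and sufficiently far above the critical field, $R=R_0(1-B_T/B)^2$, where $B_T$ depends on $T$ only logarithmically.

Cooper pairs in an array of Josephson-coupled islands can either condense or be localized by Coulomb repulsion. In the standard picture a magnetic field switches directly between these states, and a finite resistance survives at $T=0$ only at the critical point [1]. Experiments often find a whole range of resistive fields instead [2]. Paramanandam, Bell, Ioffe, and Gershenson studied this range in arrays of crossed wires with $N=10$ [3]. Their weakly coupled array showed a "bad metal" with three signatures. Its resistance hardly depended on $T$, it grew with the field, and the energy $T_0$ that measures the nonlinearity of the current-voltage characteristic was close to zero. They suggested vortex pinning by emergent inhomogeneity as a possible cause.

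The controlled theories of such metals reviewed in Ref. 4 rely on normal electrons, and a recent proposal starts from a dissipative XY action [5]. A purely bosonic metal was proposed within a Landau theory of the phase glass [6], but that conclusion is disputed [7]. Earlier calculations for arrays found activated transport in the insulator [8] and a quantum glass transition for long crossed wires [9]. Large-coordination models with random site energies have been used to obtain phase boundaries [10] and the fluctuation conductivity near $T_c$ [11]. For the Bose-Hubbard model, the ground-state energy in the large-coordination limit is known rigorously [12]. We know of no rigorous derivation of a zero-temperature metal from the Hamiltonian of an unshunted array.

In this Letter, we give such a derivation for $N\to\infty$ and obtain all three signatures. Random offset charges give the islands a constant density of low-energy charge excitations. Frustration suppresses their collective response but leaves the rate of pair tunneling unchanged. Each bundle of wires then acts as a reservoir for its neighbors. The limit $N\to\infty$ is taken before $t\to\infty$, and we make no claim about infinite times at fixed $N$.

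We idealize the geometry of Ref. 3 as a network of horizontal and vertical bundles. Each bundle has $M$ wires and crosses at most $z$ other bundles, so $N=zM$. With $\hbar=k_B=1$ and $b_i=e^{-i\varphi_i}$,

$$H=H_0-\sum_c(X_c+X_c^\dagger),\qquad H_0=U\sum_i(n_i-q_i)^2,\qquad X_c=\sum_{i\in a,\;j\in a'}J_{ij}b_i^\dagger b_j. \tag{1}$$

Here $c$ is the crossing of a horizontal bundle $a$ with a vertical bundle $a'$, and $U=4E_C$. The couplings are $J_{ij}=(g/M)e^{2\pi i(f/N)x_jy_i}$, where the integers $x_j,y_i$ are the wire positions. As in Ref. 3, $f/N$ is the flux per cell in flux quanta, and $E_J=2zg$ is $N$ times the Josephson energy of one junction. We keep $g/U$ fixed as $M$ grows. The offsets $q_i\in[-\frac12,\frac12]$ are independent. Their density $p$ has bounded variation and is extended periodically.

For $0<f\le z$, the large sieve inequality [13] bounds the norm of the $M\times M$ block of each crossing:

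$$\|J_c\|^2\le g^2(1+z/f)/M. \tag{2}$$

At $f=0$, by contrast, $\|J_c\|=g$.

Adding a pair to an island with charge $n$ costs $\varepsilon=U(2n-2q+1)$. The density of these transitions, and the thermal probability of the initial charge state, are

$$\nu(\varepsilon)=\frac{p(\frac12-\varepsilon/2U)}{2U},\qquad w(\varepsilon)=\Big[\sum_{k\in\mathbb Z}e^{-[k\varepsilon+Uk(k-1)]/T}\Big]^{-1}.$$

The final state has probability $w(-\varepsilon)=e^{-\varepsilon/T}w(\varepsilon)$. The golden rule [14] would give, at bias $v=2eV$, the pair current

$$j(v)=2\pi g^2(1-e^{-v/T})\int d\varepsilon\,\nu(\varepsilon)\nu(\varepsilon-v)\,w(\varepsilon)\,w(v-\varepsilon). \tag{3}$$

Our key result is that frustration makes this expression exact, even when $E_J/E_C$ is large.

**Theorem 1.** *Let $0<f\le z$, $M\ge3$ and $0\le T\le U$. Prepare the array in the Gibbs state of $H$, or in its limit at $T=0$. For $t>0$ replace $X_c$ by $e^{-i(\theta_c+v_ct)}X_c$, with arbitrary twists $\theta_c$ and biases $|v_c|\le U$. Let $I_c(t)$ be the expected pair current through crossing $c$. Then for $Ut\ge1$,*

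$$\Big[\!\!\Big[\frac1t\int_0^t|I_c(s)-j(v_c)|\,ds\Big]\!\!\Big]\le CU(\ln M)^3\big[(Ut)^{-1/4}+(Ut)^2M^{-1/4}\big]. \tag{4}$$

*Double brackets denote the average over crossings and offsets. The constant $C$ depends only on $z$, $f$, $g/U$ and $p$.*

The right side vanishes as $M\to\infty$ for $Ut=M^\gamma$ with any $0<\gamma<1/8$. The limits of infinite size and zero temperature may be taken first. Because the modulus is inside the integral, Eq. (4) also excludes Josephson oscillations and a persistent current after a twist.

For uniformly distributed offsets, $\nu=1/8E_C$. Define $w_0(\varepsilon)=1/(1+e^{-\varepsilon/T})$. If $w$ is replaced by $w_0$, the thermal factors in Eq. (3) combine to $w_0(\varepsilon)-w_0(\varepsilon-v)$, whose integral is $v$. For $|\varepsilon|\le3U/2$ this replacement has relative error $O(e^{-U/2T})$. The remaining energies carry a relative weight of the same order when $|v|\le U$. The electric current through a crossing is therefore

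$$2e\,j=G_0V\big[1-O(e^{-2E_C/T})\big],\qquad G_0=\frac{(2\pi g\nu)^2}{R_Q}=\frac1{R_Q}\Big(\frac{\pi E_J}{8zE_C}\Big)^2, \tag{5}$$

with $R_Q=h/4e^2$. Up to this exponentially small correction, the resistance is independent of temperature and $T_0$ vanishes. The disorder is essential. If $p(q)=0$ for $|q|>q_0$ with $q_0<\frac12$, then Eq. (3) gives $j=0$ at $T=0$ for $|v|<2U(1-2q_0)$, and the array is an insulator.

The transition to the superconductor occurs in weaker fields, where the flux per crossing $\Phi=fN/z^2$ stays fixed as $M\to\infty$. For this regime we take uniform offsets and a fixed finite network. In units of its width, each bundle occupies a fixed unit interval. Bundles that cross a common bundle occupy disjoint intervals. The couplings then discretize a Hermitian integral operator $\mathcal J$, with kernel $ge^{2\pi i\Phi xy}$ between crossing bundles. Define

$$\lambda=\|\mathcal J\|,\qquad A(\varepsilon)=\nu[w(\varepsilon)-w(-\varepsilon)],\qquad \chi(\zeta)=\int\frac{A(\varepsilon)\,d\varepsilon}{\varepsilon-\zeta},\qquad \chi_0=\chi(0).$$

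Let $\mathcal T_{aa'}(\varepsilon)$ be the block of $\mathcal J[1-\chi(\varepsilon+i0)\mathcal J]^{-1}$ between bundles $a$ and $a'$. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

**Theorem 2.** *Fix $T>0$ and $\Phi$. The following hold almost surely as $M\to\infty$.*

*(a) If $\lambda\chi_0>1$, the matrix $\langle b_i^\dagger b_j\rangle$ has an eigenvalue of order $M$.*

*(b) If $\lambda\chi_0<1$, the dissipative Kubo response to bundle potentials $V_a$ converges vaguely, as a measure in frequency, to a continuous function. Its dc value is $\sum_{a<a'}G_{aa'}(V_a-V_{a'})^2$, where*

$$G_{aa'}=\frac{2\pi^2}{R_Q}\int d\varepsilon\,\frac{A(\varepsilon)^2}{4T\sinh^2(\varepsilon/2T)}\big(\|\mathcal T_{aa'}\|_2^2+\|\mathcal T_{a'a}\|_2^2\big). \tag{6}$$

*(c) Let $B_T$ be the field at which $\Phi=(g\chi_0)^2$. Take $T\to0$ in Eq. (6) at fixed $B/B_T>z$. Then $G_{aa'}\to G_0(1-B_T/B)^{-2}$ for crossing bundles, and $G_{aa'}\to0$ for all other pairs.*

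In this limit every crossing has the same conductance. The resistance of the network is thus

$$R=R_0\Big(1-\frac{B_T}{B}\Big)^2,\qquad f_T\simeq\frac1N\Big(\frac{E_J}{8E_C}\Big)^2\ln^2\frac{9.07E_C}{T}, \tag{7}$$

where $f_T$ is the value of $f$ at $B_T$. The plateau $R_0$ is the resistance with conductance $G_0$ at each crossing. The resistance rises with the field toward the value given by Theorem 1.

We now prove Theorem 1. Set $U=1$ and $L=\ln M$. It suffices to treat $T>0$ with constants independent of $T$, because both sides of Eq. (4) have limits as $T\to0$ in a finite array.

Let $\rho_0=\otimes_k\rho_k$ be the Gibbs state of $H_0$, with averages $\langle\cdot\rangle_0$. Let $\mathsf E_k$ denote the partial average over island $k$ in the state $\rho_k$. For a state $\sigma$ and a set of islands $\Lambda$, the excess free energy is $\mathcal F_\Lambda=TS(\sigma_\Lambda\|\rho_{0,\Lambda})$, where $S$ is the relative entropy. We show that $\mathcal F$ stays too small to change the tunneling rate.

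*Step 1: distance from the product state.* We adapt Marton's chain-rule argument, in its quantum form [15], so that it survives as $T\to0$. Let $\Lambda$ consist of at most three bundles, with the islands in any order. Put

$$d_k=\big\|\sigma_{\le k}^{1/2}-(\sigma_{<k}\otimes\rho_k)^{1/2}\big\|_2,\qquad \mathcal F_k=TS(\sigma_{\le k}\|\sigma_{<k}\otimes\rho_k).$$

Then $\sum_k\mathcal F_k=\mathcal F_\Lambda$. Also $d_k^2\le\mathcal F_k/T$, because $S(\sigma\|\sigma')\ge-2\ln\mathrm{Tr}\sqrt\sigma\sqrt{\sigma'}$.

Suppose that $Y_k$ acts on islands $\le k$ and that $\mathsf E_kY_k=0$. We use the identity
$$\mathrm{Tr}(\sigma-\sigma')Y=\mathrm{Tr}(\sqrt\sigma-\sqrt{\sigma'})Y\sqrt\sigma+\mathrm{Tr}\sqrt{\sigma'}\,Y(\sqrt\sigma-\sqrt{\sigma'}).$$
With the Cauchy-Schwarz inequality it gives

$$|\langle Y_k\rangle_\sigma|\le\sqrt2\,d_ky_k,\qquad y_k^2=\langle Y_k^\dagger Y_k+\mathsf E_k(Y_kY_k^\dagger)\rangle_\sigma. \tag{8}$$

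Let $\Delta_k=\max(1-2|q_k|,1/M)$ be the charge gap of island $k$, cut off from below. We claim that

$$\sum_k\Delta_kd_k^2\le CL(1+\mathcal F_\Lambda). \tag{9}$$

If $\Delta_k=1/M$, use $d_k^2\le2$. If $\Delta_k\le2TL$, use $\Delta_kd_k^2\le2L\mathcal F_k$.

In the remaining case, let $P$ project on the lowest charge state of the island. Let $\gamma_k$ and $\gamma_k^0$ be the probabilities of $1-P$ in $\sigma$ and in $\rho_k$. Then $\gamma_k^0\le Ce^{-\Delta_k/T}$. Monotonicity of $S$ and the Gibbs variational principle give

$$\frac{\mathcal F_k}T\ge\frac{\Delta_k\gamma_k}{2T}-\ln\big\langle e^{\Delta_k(1-P)/2T}\big\rangle_0\ge\frac{\Delta_k\gamma_k}{2T}-\frac CM.$$

Now put $\tau=\sigma_{<k}\otimes P$. Since $\tau\ge P\sigma_{\le k}P\ge(P\sqrt{\sigma_{\le k}}P)^2$, operator monotonicity of the square root gives
$$\mathrm{Tr}\sqrt{\sigma_{\le k}}\sqrt\tau\ge\|P\sqrt{\sigma_{\le k}}P\|_2^2\ge1-2\gamma_k.$$
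The triangle inequality through $\sqrt\tau$ yields $d_k^2\le8\gamma_k+4\gamma_k^0$. Hence $\Delta_kd_k^2\le C(\mathcal F_k+1/M)$, and Eq. (9) follows.

Treating the islands with $\Delta_k<M^{-1/2}$ separately, we also obtain

$$\sum_kd_k^2\le CL\sqrt M\,\Gamma,\qquad \Gamma=1+\mathcal F_\Lambda+M^{-1/2}\,\#\{k:\Delta_k<M^{-1/2}\}. \tag{10}$$

The last term of $\Gamma$ has a bounded mean.

*Step 2: operators with two couplings.* Let $a'$ and $a''$, possibly equal, cross $a$. Consider

$$Y=\sum_{i\in a,\;j\in a',\;l\in a''}J_{ij}J'_{il}\,O_iO'_jO''_l.$$

The single-island operators have norm at most 2, and $O'_j,O''_l$ have zero mean in $\rho_0$. The matrices $J,J'$ are coupling blocks, possibly transposed, conjugated, or with rows and columns deleted. We claim that

$$|\langle Y\rangle_\sigma-\langle Y\rangle_0|\le C(L\Gamma)^{1/2}M^{-1/4}. \tag{11}$$

Choose a uniformly random subset $\Lambda'$ of $a'\cup a''$. The part of $Y$ with $j\ne l$ is four times the mean of its part with $j\in\Lambda'$ and $l\notin\Lambda'$. Order the islands of $\Lambda'$ last, and write that part as $\sum_jO'_jD_j$. Here the $D_j$ act outside $\Lambda'$.

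The column $(D_j)$ is obtained from the column $(O''_l)$, whose norm is at most $2\sqrt M$, by applying $J'$, $\mathrm{diag}(O_i)$ and $J^T$. By Eq. (2), $\sum_jD_j^\dagger D_j\le C/M$. The same holds for $\sum_jD_jD_j^\dagger$, since $O_i$ commutes with $O''_l$. Equation (8) then bounds this part by $C(\sum_kd_k^2/M)^{1/2}$.

The part with $j=l$ has coefficients of size $g^2/M^2$. Subtract its mean by centering first $O_i$ and then $O'_jO''_j$. This leaves $2M$ terms of the type covered by Eq. (8), each of norm at most $C/M$. They obey the same bound, and Eq. (10) gives Eq. (11).

*Step 3: operators with one coupling.* Write $X_c(s)=e^{iH_0s}X_ce^{-iH_0s}$. Let $\bar X$ be $X_c$ itself, or a time average of $X_c(s)$ multiplied by arbitrary phases.

For $0\le m\le\log_2M$, let $\Lambda_m$ contain the islands of the two bundles with $\Delta_k\le2^{-m}$. Order the shells $\Lambda_m\setminus\Lambda_{m+1}$ by decreasing $m$, with $a'$ before $a$ in each shell. Assigning each junction to its later island gives $\bar X=\sum_kY_k$ with $\mathsf E_kY_k=0$. Let $\Theta_m$ be the sum of $y_k^2$ over shell $m$. Equations (8) and (9) give

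$$|\langle\bar X\rangle_\sigma|\le C\Big[L(1+\mathcal F_c)\sum_m2^m\Theta_m\Big]^{1/2}, \tag{12}$$

where $\mathcal F_c$ refers to the two bundles of the crossing. The column estimate of Step 2 shows that $\Theta_m\le2\xi_m$. Here $\xi_m=\|J^{(m)}\|^2|\Lambda_m|$, and $J^{(m)}$ is $J_c$ restricted to $\Lambda_m$.

To average $\xi_m$ we use the matrix Chernoff bound [16]. For independent positive $M\times M$ matrices with $\|Z_j\|\le r$, it states that $\mathbb E\|\sum Z_j\|\le2\|\sum\mathbb EZ_j\|+r\ln M$. Islands belong to $\Lambda_m$ independently, with probability at most $C2^{-m}$. Condition on the $\ell$ selected rows, and let $Z_j$ be the outer product of column $j$ of $J^{(m)}$ with itself. Then

$$\mathbb E\|J^{(m)}\|^2\le C2^{-m}/M+\ell g^2L/M^2.$$

Multiply by $\ell$, average, and repeat with rows and columns exchanged. Since $2^{-m}\ge1/M$, the result is

$$\mathbb E\xi_m\le CL4^{-m},\qquad \mathbb E\Xi_c\le CL,\qquad\text{where }\Xi_c=\sum_m2^m\xi_m. \tag{13}$$

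*Step 4: energy balance.* Let $W(t)$ be minus the Josephson term of the biased Hamiltonian, and let $\mathcal F(t)$ be the excess free energy of the whole array. The Gibbs state minimizes the free energy of $H$, so $\mathcal F(0)\le\sum_c\langle X_c+X_c^\dagger\rangle$. The entropy is conserved in time, so

$$\mathcal F(t)-\mathcal F(0)=\langle W(t)\rangle_t-\langle W(0)\rangle_{t=0}+\sum_cv_c\int_0^tI_c\,ds,$$

with $I_c(t)=-2\,\mathrm{Im}[e^{-i(\theta_c+v_ct)}\langle X_c\rangle_t]$.

Relative entropy with respect to a product state is superadditive. The connected pairs and triples of bundles split into a bounded number of families of disjoint sets. Hence the sum of all their free energies is at most $C\mathcal F$.

Let $n_\times$ be the number of crossings. Put $\bar{\mathcal F}(t)=1+\max_{s\le t}\mathcal F(s)/n_\times$, which is finite, and $\bar\Xi=\sum_c\Xi_c/n_\times$. Equation (12) gives $\bar{\mathcal F}\le1+C(1+t)(L\bar{\mathcal F}\bar\Xi)^{1/2}$. By Eq. (13),

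$$\mathbb E\bar{\mathcal F}(t)\le C(1+t)^2L^2. \tag{14}$$

*Step 5: the current.* Let $\rho$ be the initial state. Let $\sigma(s)$ and $\tilde W(s)$ be the state and the coupling in the interaction picture. Exactly,

$$\langle X_c\rangle_t=\langle X_c(t)\rangle_\rho+i\int_0^tds\,\big\langle[X_c(t),\tilde W(s)]\big\rangle_{\sigma(s)}. \tag{15}$$

Only crossings that share a bundle with $c$ contribute to the commutator. Each gives at most two operators of the form treated in Step 2. By Eqs. (11) and (14), replacing $\sigma(s)$ with $\rho_0$ costs a mean error of at most $CL^{3/2}t^2M^{-1/4}$.

In $\rho_0$ only the term with $X_c^\dagger(s)$ survives. Each of the correlators $\langle X_c(\tau)X_c^\dagger\rangle_0$ and $\langle X_c^\dagger X_c(\tau)\rangle_0$ is a product of two averages over $M$ independent islands. Up to a mean error $CM^{-1/2}$, they equal $g^2u(\tau)$ and $g^2u(\tau)^*$, where

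$$u=u_+u_-^*,\qquad u_\pm(\tau)=\int d\varepsilon\,\nu(\varepsilon)\,w(\pm\varepsilon)\,e^{-i\varepsilon\tau}.$$

The function $1/w$ is convex, so $w$ is unimodal. Also $w\le1$ and $\int w\,d\varepsilon=2$. Thus $\nu w$ has bounded variation uniformly in $T$, and $|u(\tau)|\le C/(1+\tau^2)$.

The second term of Eq. (15) therefore contributes the current $-4g^2\int_0^t\mathrm{Im}\,u(\tau)\sin(v_c\tau)\,d\tau$. By Fourier inversion this equals $j(v_c)+O(1/(1+t))$.

It remains to bound the first term of Eq. (15), which contains any supercurrent. Choose the phases in $\bar X$ so that $\langle\bar X\rangle_\rho=t^{-1}\int_0^t|\langle X_c(s)\rangle_\rho|\,ds$. Each $\Theta_m$ is a double time average of expectations of at most four operators from Step 2. The $Y_k$ are mutually orthogonal in $\rho_0$. Therefore

$$\Theta_m\le\langle\bar X^\dagger\bar X+\bar X\bar X^\dagger\rangle_0+C(L\Gamma)^{1/2}M^{-1/4}.$$

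By the decay of $u$ and Eq. (14) at $t=0$, the mean of the right side is at most $C\eta$, where $\eta=1/t+L^{3/2}M^{-1/4}$. Taking the geometric mean with Eq. (13) gives $2^m[\![\Theta_m]\!]\le C(L\eta)^{1/2}$. There are $O(L)$ shells, so Eq. (12) yields

$$[\![\langle\bar X\rangle_\rho]\!]\le CL^{9/4}\eta^{1/4}\le CL^3(t^{-1/4}+M^{-1/16}).$$

Finally, $M^{-1/16}\le t^{-1/4}+t^2M^{-1/4}$. This proves Theorem 1. ∎

We turn to Theorem 2. Let $J$ now denote the full Hermitian coupling matrix, so that $H=H_0-b^\dagger Jb$. Write $Z(J)$ and $F(J)$ for the partition function and the free energy. Let $\chi_i$ be the static pair susceptibility of an isolated island. Its mean is $\chi_0$.

For part (a), take as a trial state the product of Gibbs states in the fields $-\psi_ib_i^\dagger-\psi_i^*b_i$. Here $\psi$ is $\delta$ times the normalized top eigenfunction of $\mathcal J$. The law of large numbers gives

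$$F(J)-F(0)\le M\delta^2\big[\chi_0-\lambda\chi_0^2+O(\delta^2)+o(1)\big].$$

If $\lambda\chi_0>1$ and $\delta$ is small, then $\langle b^\dagger Jb\rangle\ge F(0)-F(J)$ is of order $M$. The trace norm of $J$ is bounded, as one sees by expanding its kernel in a Taylor series. The claim follows.

For part (b) we first control the Gaussian expansion, and then evaluate it.

*Step 1: one island.* The partition function of an island obeys

$$Z_i(\psi)\le Z_i(0)\,e^{\chi_i|\psi|^2/T}. \tag{16}$$

To see this, we use the theorem of Suzuki and Fisher [17]. It concerns Heisenberg pair couplings with $J^x\ge|J^y|,|J^z|$ and arbitrary real fields perpendicular to $x$. It states that the zeros of the partition function in a uniform field along $x$ are imaginary.

For real $\psi$, the island is the $S\to\infty$ limit of a spin with Hamiltonian $U(S^z-q)^2-2\psi S^x/S$. Build this spin from $2S$ spins one-half, bound by an infinitely strong isotropic ferromagnetic coupling. Since $U(S^z)^2=\mathrm{const}-U[(S^x)^2+(S^y)^2]$, the theorem applies. By Hurwitz's theorem, $Z_i(\psi)$ has only imaginary zeros. It is even and of exponential type, so $Z_i(\psi)/Z_i(0)=\prod_k(1+\psi^2/t_k^2)$ with real $t_k$. Equation (16) follows from $1+x\le e^x$, as in Ref. 18.

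*Step 2: a uniform bound.* Let $J'$ discretize a Hermitian kernel $\mathcal J'$ whose blocks are constant multiples of those of $\mathcal J$. We claim that $Z(J')/Z(0)$ is bounded in $M$ if $\|\mathcal J'\|\chi_0<1$.

Truncate the Taylor series of the kernel to write $J'=J_1+J_2$. Here $J_1$ acts on a space of piecewise polynomials of fixed dimension $r$, and $J_2$ has arbitrarily small trace norm. By convexity of $\ln Z$, it suffices to bound $Z(J_1/(1-\vartheta))$ and $Z(J_2/\vartheta)$ for a small $\vartheta>0$.

The phases are independent and uniform in $\rho_0$. The Golden-Thompson inequality, a Hubbard-Stratonovich transformation, and the Bessel bound $I_0(2x)\le e^{x^2}$ give

$$Z(J_2/\vartheta)/Z(0)\le\det(1-|J_2|/\vartheta T)^{-1}\le2.$$

For the other part, $b^\dagger J_1b/(1-\vartheta)\le\lambda'|\Psi|^2$ with $\lambda'\chi_0<1$. Here $\Psi\in\mathbb C^r$ lists the components of $b$ in an orthonormal basis of the polynomial space. These are commuting functions of the phases. For $\xi\in\mathbb C^r$ define

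$$\Pi_\xi=\pi^{-r/2}e^{-|\Psi-\xi|^2/2},\qquad H_\xi=H_0-\lambda'(2\,\mathrm{Re}\,\xi^\dagger\Psi-|\xi|^2).$$

Then $\int\Pi_\xi^2\,d\xi=1$. The IMS localization formula, whose gradient term is $U\sum_i\int(\partial_{\varphi_i}\Pi_\xi)^2d\xi=Ur/2$, gives

$$\int\Pi_\xi H_\xi\Pi_\xi\,d\xi=H_0-\lambda'|\Psi|^2+r(U/2+\lambda').$$

Apply Jensen's inequality in the eigenbasis of this operator, and then Eq. (16):

$$\mathrm{Tr}\,e^{-(H_0-\lambda'|\Psi|^2)/T}\le C\int\mathrm{Tr}\,e^{-H_\xi/T}d\xi\le CZ(0)\int e^{-\lambda'[1-\lambda'\chi_0-o(1)]|\xi|^2/T}d\xi.$$

The last integral is finite, which proves the claim.

*Step 3: the Gaussian limit.* The pair current coupled to the potentials is $b^\dagger Kb$, with $K=i[V,J]$. Fix a Matsubara frequency $\Omega$. Let $\mathcal Z(\zeta,s)$ be the imaginary-time-ordered partition function with coupling $\zeta J+s\cos(\Omega\tau)K$, divided by $Z(0)$.

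In the Trotter formula the imaginary part of the coupling gives unitary factors. Hölder's inequality, convexity of $\ln Z$, and Step 2 therefore bound $\mathcal Z$ uniformly in $M$, for complex $\zeta$ near $[0,1]$ and small complex $s$.

A Taylor coefficient of order $m$ contains $m$ couplings of size $1/M$ and $2m$ operators. An island that appears only once gives zero. Patterns with fewer than $m$ distinct islands contribute $O(1/M)$. Only Wick pairings remain, and by the law of large numbers their propagator is $\chi(i\omega_n)$. By Vitali's theorem, $\mathcal Z$ and its derivatives converge to those of the Gaussian determinant. Two derivatives of $\ln\mathcal Z$ in $s$ give the current correlator

$$\mathcal P(i\Omega)\to T\sum_n\mathrm{Tr}\big[K\mathcal G(i\omega_n+i\Omega)K\mathcal G(i\omega_n)\big],\qquad \mathcal G=\chi(1-\chi\mathcal J)^{-1},$$

where $K$ now stands for $i[V,\mathcal J]$.

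*Step 4: real frequencies.* The positive even measure $\Sigma(\omega)\,d\omega=\mathrm{Im}\,\mathcal P(\omega)\,d\omega/\omega$ has bounded mass $\pi\mathcal P(0)$. It has no atom at zero, because the current is a time derivative. It satisfies

$$\mathcal P(0)-\mathcal P(i\Omega)=\frac1\pi\int\frac{\Omega^2\,\Sigma(\omega)\,d\omega}{\omega^2+\Omega^2}.$$

This identity passes to vague limits. Divided by $\Omega$, its right side is bounded and analytic for $\mathrm{Re}\,\Omega>1$. It is therefore determined by its Matsubara values, since $\sum_n1/\Omega_n=\infty$. Hence $\Sigma$ converges to its Gaussian value.

Because $A$ is odd and positive for $\varepsilon>0$, the function $\chi$ is real in the closed upper half-plane only on the imaginary axis. There $0<\chi\le\chi_0$. So $\mathcal R=(1-\chi\mathcal J)^{-1}$ is uniformly bounded, and $\mathcal G$ has the continuous spectral density $\mathcal A=A\mathcal R\mathcal R^\dagger$. With $n_B$ the Bose function, the Matsubara sum gives

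$$\Sigma(\omega)=\pi\int d\varepsilon\,\frac{n_B(\varepsilon)-n_B(\varepsilon+\omega)}\omega\,\mathrm{Tr}\big[K\mathcal A(\varepsilon+\omega)K\mathcal A(\varepsilon)\big].$$

At $\omega=0$ the trace is $A^2\|\mathcal RK\mathcal R\|_2^2=A^2\|[V,\mathcal T]\|_2^2$. Multiplying by $(2e)^2$ gives Eq. (6).

For part (c), note that at low $T$, up to exponentially small terms,
$$A(\varepsilon)=\nu[2w_0(\varepsilon)-w_0(\varepsilon-2U)-w_0(\varepsilon+2U)].$$
Thus $\chi$ is a sum of three digamma functions. Their asymptotic forms give

$$\chi_0=2\nu\ln(9.07E_C/T)+o(1),\qquad |\chi(\varepsilon)|\le\chi_0+O(1),$$

and $\chi(\varepsilon)=\chi_0+O(1)$ for $\varepsilon=O(T)$. The weight $A^2/4T\sinh^2(\varepsilon/2T)$ in Eq. (6) is at most $\nu^2w_0'(\varepsilon)$, and its integral tends to $\nu^2$. In this limit $\Phi\to\infty$.

Put $\mathcal U=\sqrt\Phi\,\mathcal J/g$. Each block of $\mathcal U$ is a truncated unitary Fourier transform, so Plancherel's theorem gives $\|\mathcal U\|\le\sqrt z$. Also $\|\mathcal U_{aa'}\|_2^2=\Phi$ for crossing bundles.

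A product of two blocks through a common bundle has a kernel of modulus $|\sin\pi\Phi(x-x')|/\pi|x-x'|$. Its square integrates to $O(\ln\Phi)$ over two disjoint unit intervals, and to $\Phi-O(\ln\Phi)$ over a single one. This is the usual counting of band-limited functions [19]. For $Q=\mathcal U_{aa'}^\dagger\mathcal U_{aa'}$, which lies between 0 and 1, it gives $\mathrm{Tr}\,Q(1-Q)^2\le\mathrm{Tr}(Q-Q^2)=O(\ln\Phi)$. Consequently $\mathcal U^3-\mathcal U$ and the off-diagonal blocks of $\mathcal U^2$ have squared Hilbert-Schmidt norm $O(\ln\Phi)$.

With $\kappa=g\chi/\sqrt\Phi$, we have the identity

$$\frac{\sqrt\Phi}g\,\mathcal T=\frac{\mathcal U+\kappa\,\mathcal U^2}{1-\kappa^2}+\frac{\kappa^2(\mathcal U^3-\mathcal U)}{(1-\kappa^2)(1-\kappa\,\mathcal U)}.$$

The denominators are uniformly invertible for $B>zB_T$, and $\kappa^2\to B_T/B$ for $\varepsilon=O(T)$. So $\|\mathcal T_{aa'}\|_2^2\to g^2(1-B_T/B)^{-2}$ for crossing bundles, and it tends to zero for other pairs. Dominated convergence completes the proof. ∎

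Equation (5) gives a plateau resistance with no adjustable parameter. It amounts to replacing the normal resistance $R_j$ of each junction by $R_Q(8NE_C/\pi E_J)^2$. The network geometry can then be eliminated using the measured ratio $R(2\,\mathrm K)/R_j$. The Table lists the resulting estimates for the arrays of Ref. 3, together with the mean spacing $8E_C/N$ of the transition energies available to an island.

| Array | $E_J/E_C$ | Estimated $R_0$, kΩ | $8E_C/N$, K |
|---|---|---|---|
| A | 18.5 | 1.4 | 0.07 |
| B | 7.1 | 9.4 | 0.11 |
| C | 4.2 | 27 | 0.10 |

The theory agrees with the observed trend that weaker coupling lowers the critical field. It also shows that a metallic regime does not require large-scale inhomogeneity. It is not quantitative at $N=10$, where the level spacing is comparable to the measurement temperature. For array C at 50 mK, Eq. (7) gives $f_T\approx0.3$, whereas the observed metal already includes $f=0.08$.

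We have not derived the high-field insulator of Ref. 3 or the duality seen in array B. Equation (1) also keeps only the on-site charging energy. At fixed $N$, glassy order or localization may set in beyond the times covered by Eq. (4). A direct test would be to increase $N$ at fixed $E_J/E_C$ and $z$. The crossing conductance should approach Eq. (5), and the critical value of $f$ should fall as $1/N$.

In conclusion, we have shown that the magnetic field drives a large-$N$ Josephson array with random offset charges from a superconductor into a metal of Cooper pairs. The metal has a temperature-independent resistance, a linear current-voltage characteristic, and a positive magnetoresistance, all given in closed form. It is replaced by an insulator when the offsets avoid the charge degeneracy point.

[1] M. P. A. Fisher, Phys. Rev. Lett. **65**, 923 (1990).

[2] H. S. J. van der Zant, W. J. Elion, L. J. Geerligs, and J. E. Mooij, Phys. Rev. B **54**, 10081 (1996).

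[3] J. Paramanandam, M. T. Bell, L. B. Ioffe, and M. E. Gershenson, arXiv:1112.6377.

[4] A. Kapitulnik, S. A. Kivelson, and B. Spivak, Rev. Mod. Phys. **91**, 011002 (2019).

[5] A. Levchenko, H. Liu, and C. Varma, arXiv:2612.02163.

[6] D. Dalidovich and P. Phillips, arXiv:cond-mat/0112151; J. Wu and P. Phillips, arXiv:cond-mat/0512432.

[7] R. Ikeda, arXiv:cond-mat/0606522.

[8] S. V. Syzranov, K. B. Efetov, and B. L. Altshuler, arXiv:0903.3610.

[9] D. M. Kagan, L. B. Ioffe, and M. V. Feigel'man, arXiv:cond-mat/9902175.

[10] M. Ma and P. A. Lee, Phys. Rev. B **32**, 5658 (1985); M. V. Feigel'man, L. B. Ioffe, and M. Mézard, arXiv:1006.5767.

[11] I. Poboiko and M. V. Feigel'man, Phys. Rev. B **97**, 014506 (2018).

[12] S. Farhat, D. Périce, and S. Petrat, arXiv:2603.29562.

[13] H. L. Montgomery and R. C. Vaughan, Mathematika **20**, 119 (1973). If the points $\alpha_j$ are $\delta$-separated modulo 1, the matrix $e^{2\pi ik\alpha_j}$, with $k$ ranging over $M$ consecutive integers, has squared norm at most $M+1/\delta$.

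[14] G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, 1992).

[15] K. Marton, IEEE Trans. Inf. Theory **32**, 445 (1986); G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, *ibid.* **67**, 6627 (2021).

[16] J. A. Tropp, Found. Trends Mach. Learn. **8**, 1 (2015), Theorem 5.1.1.

[17] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[18] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[19] H. J. Landau and H. O. Pollak, Bell Syst. Tech. J. **41**, 1295 (1962).
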